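\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

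\title{Nielsen zeta functions on hyperbolic groups are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55M20; Secondary: 20E08, 20F67, 37C25}
\keywords{Nielsen number, Nielsen zeta function, hyperbolic group, train track, virtually polycyclic group}

\begin{document}

\begin{abstract}
We prove that the Nielsen zeta function of every self-map of a compact aspherical polyhedron with hyperbolic fundamental group is a radical of a rational function. This answers Fel'shtyn's algebraicity question for all self-maps of graphs, aspherical surfaces and closed negatively curved manifolds. The same holds when the fundamental group is a free product of hyperbolic and virtually polycyclic groups. We also show that all but finitely many Gauss congruences hold for these maps, and that the remaining ones decide whether the zeta function is rational.
\end{abstract}

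\maketitle

\section{Introduction}

Let \(f\) be a self-map of a compact connected polyhedron \(X\). Two fixed points of \(f\) lie in the same class if they are joined by a path that is homotopic, relative to its endpoints, to its own image. The number of classes with non-zero index is the \emph{Nielsen number} \(N(f)\), a homotopy invariant lower bound for the number of fixed points. The Nielsen numbers of the iterates are collected in the \emph{Nielsen zeta function}
\[ N_f(z) := \exp\sum_{n=1}^\infty \frac{N(f^n)}{n}z^n. \]
The corresponding function for Lefschetz numbers is always rational, because Lefschetz numbers are traces. Nielsen numbers are not, and \(N_f(z)\) can be irrational even for a periodic map of a graph. Fel'shtyn's problem, which has guided the subject since the 1980s, asks for which spaces and maps \(N_f(z)\) is rational, or at least algebraic; see \cite{fel00}.

There are two main families of positive answers. The first concerns virtually solvable fundamental groups. Rationality was proved for infra-nilmanifolds by Dekimpe and Dugardein \cite{dd15}, for infra-solvmanifolds of type (R) by Fel'shtyn and Lee \cite{fl15}, and recently for all compact infra-solvmanifolds by Tertooy \cite{ter26}. The second concerns homeomorphisms. Pilyugina and Fel'shtyn showed that \(N_f(z)\) is a radical of a rational function for periodic maps and for surface homeomorphisms \cite{pf85,fel00}, and Fel'shtyn did the same for homeomorphisms of hyperbolic and certain other \(3\)-manifolds \cite{fel99}. To our knowledge, the problem has remained open for arbitrary self-maps of graphs and of surfaces with negative Euler characteristic. The determinant formulas behind the first family are not available there. Nor can one count twisted conjugacy classes instead, since an automorphism of a non-elementary hyperbolic group has infinitely many of them \cite{ll00,fel01}.

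In this paper, we solve the problem for all self-maps of all compact aspherical polyhedra with hyperbolic fundamental group. More generally, we allow \(\pi_1(X)\) to be a free product of hyperbolic and virtually polycyclic groups. For every self-map \(f\) of such a space, we find integer matrices \(A,B\), a number \(K\in\NN\) and integers \(b_d\) such that
\[ N_f(z)=\frac{\det(I-zB)}{\det(I-zA)}\prod_{d\mid K}(1-z^d)^{-b_d/d}; \]
see Theorem~\ref{thm:main}. In particular, \(N_f(z)\) is algebraic and some iterate of \(f\) has a rational zeta function. It also follows that the numbers \(N(f^n)\) satisfy a linear recurrence, and that rationality of \(N_f(z)\) is equivalent to finitely many congruences. The fractional exponents cannot be avoided, and asphericity cannot be dropped. Tertooy's theorem is used to treat the virtually polycyclic factors.

The proof cuts the group into pieces along trees and counts fixed point classes piece by piece. Such a count goes wrong when classes from different pieces merge, since their indices may then cancel. We show that merging only affects the iterates of finitely many classes, and that the resulting error depends only on \(\gcd(n,K)\). A second difficulty is that the images of a non-injective endomorphism need not be finitely presented. We overcome it by constructing an invariant subgroup with good finiteness properties that carries all the fixed point classes and on which the endomorphism is injective.

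Section~\ref{sec:prelims} contains the preliminaries, and Section~\ref{sec:count} the counting formula. We apply this formula to free products in Section~\ref{sec:free} and to one-ended hyperbolic groups in Section~\ref{sec:oneended}. In Section~\ref{sec:main} we treat non-injective endomorphisms and prove the main theorem and its corollaries. Section~\ref{sec:future} lists some open problems.

\section{Preliminaries}\label{sec:prelims}

We write \(\NN=\{1,2,\ldots\}\) and \(\iota_g(x)=gxg^{-1}\). Groups act on simplicial trees without inversions and with finitely many orbits of edges, and \(G_\sigma\) denotes the stabiliser of \(\sigma\). A finitely generated torsion-free group has a Grushko decomposition \(L_1*\cdots*L_p*F_r\), with each \(L_j\) one-ended and \(F_r\) free of rank \(r\). We call the conjugates of the \(L_j\) its \emph{Grushko factors}, and \(r\) its \emph{free rank}. Distinct Grushko factors intersect trivially, and every finitely generated one-ended subgroup lies in one of them.

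\subsection{Lifts and their indices}

Let \(G\) be of type \(\FP\), meaning that \(\ZZ\) has a finite resolution by finitely generated projective \(\ZZ G\)-modules. Such groups are finitely generated and torsion-free, and they are closed under retracts and finite free products.

For \(\varphi\in\End(G)\), let \(\Sigma(\varphi)\) be the semigroup of formal products \(gt^n\) with \(g\in G\) and \(n\in\NN\), multiplied using \(tg=\varphi(g)t\). We call \(\gamma=gt^n\) a \emph{lift} of \emph{level} \(n\), and put \(\varphi_\gamma:=\iota_g\varphi^n\), so that \(\gamma h=\varphi_\gamma(h)\gamma\). The group \(G\) acts on the lifts by conjugation. The set \(\R_n\) of classes of level \(n\) is just the set of \(\varphi^n\)-twisted conjugacy classes. The rule \(\varphi(gt^n):=\varphi(g)t^n\) induces a permutation of \(\R_n\) whose \(n\)-th power is trivial. The \emph{ray} of a lift is the set of all conjugates of its powers.

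Let \(P\) be a \(\ZZ G\)-module with an additive map \(t\) such that \(t(gx)=\varphi(g)t(x)\). If \(P\) is free with basis \(e_1,\ldots,e_s\), its trace at level \(n\) is
\[ \sum_{i=1}^s\ \sum_{\gamma\text{ of level }n}(\text{coefficient of \(e_i\) in \(\gamma e_i\)})\,[\gamma]\ \in\ \ZZ\R_n, \]
with coefficients taken in the \(\ZZ\)-basis \(\{ge_j\}\). For a finitely generated projective module one extends \(t\) by zero to a free module. For a module of type \(\FP\) one takes the alternating sum over a resolution. The trace of the trivial module \(\ZZ\) is the \emph{Reidemeister trace} \(\RT_n(\varphi)\). The coefficient of \([\gamma]\) in it is the \emph{index} \(\ind(\gamma)\). We call \(\gamma\) \emph{essential} if \(\ind(\gamma)\neq0\), and write \(N(\varphi^n)\) for the number of essential classes of level \(n\). We use the following standard properties; see \cite{sta65,geo02,jia96}.

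\begin{enumerate}[label=(T\arabic*)]
\item The trace is additive on short exact sequences. On a direct sum, it is the sum of the traces of the diagonal blocks.
\item Suppose that \(H\leq G\) is of type \(\FP\) and that a lift \(\gamma\) of level \(n\) satisfies \(\varphi_\gamma(H)\leq H\). If \(\gamma\) acts on \(\ZZ[G/H]\) by \(gH\mapsto\varphi_\gamma(g)H\), then the trace at level \(n\) is the image of \(\RT_1(\varphi_\gamma|_H)\) under \([ht]\mapsto[h\gamma]\).
\item If \(\alpha\colon G\to G'\) and \(\beta\colon G'\to G\) are homomorphisms of groups of type \(\FP\), then \(\alpha\) induces an index-preserving bijection from the classes of \(\beta\alpha\) to those of \(\alpha\beta\). In particular, \(\RT_n(\varphi)\) is \(\varphi\)-invariant.
\item If \(f\) is a self-map of a compact aspherical polyhedron and induces \(\varphi\), then \(\Sigma(\varphi)\) consists of the lifts of the iterates of \(f\) to the universal cover, and \(\ind(\gamma)\) is the index of the fixed point class of \(\gamma\). Thus \(N(f^n)=N(\varphi^n)\).
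\end{enumerate}

We also need a version of Dold's congruences \cite{dol83}. A bar denotes passage to the \(\varphi\)-orbits in \(\R_n\).

\begin{lemma}\label{lem:dold}
Let \(p\) be a prime, and let \(\pi_p\colon\overline{\R}_n\to\overline{\R}_{np}\) be induced by \(\gamma\mapsto\gamma^p\). Then \(\overline{\RT}_{np}(\varphi)\equiv\pi_p(\overline{\RT}_n(\varphi))\pmod p\).
\end{lemma}
\begin{proof}
It suffices to prove this for the traces of a free module. Let \(B\) be the matrix over \(\ZZ\Sigma(\varphi)\) whose \((j,i)\)-entry is the sum, over \(\gamma\) of level \(n\), of \(\gamma\) times the coefficient of \(e_j\) in \(\gamma e_i\). The traces at levels \(n\) and \(np\) are the images of \(\tr B\) and \(\tr B^p\). Expand \(\tr B^p\) into monomials. If \(\delta\) has level \(l\), then \(\delta\gamma\) is conjugate to \(\varphi^l(\gamma\delta)\), so cyclic permutation of a monomial does not change its image in \(\ZZ\overline{\R}_{np}\). Modulo \(p\), only the terms \((c\gamma)^p\) remain, where \(c\gamma\) is a term of a diagonal entry of \(B\). Finally, \(c^p\equiv c\).
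\end{proof}

\subsection{Equationally noetherian groups}

A group \(G\) is \emph{equationally noetherian} if every system of equations over \(G\) in finitely many variables is equivalent to a finite subsystem. The solution sets then generate the closed sets of a noetherian topology on each \(G^s\). The property passes to subgroups, and it holds for linear groups \cite{bmr99}, hence for virtually polycyclic groups. It also holds for torsion-free hyperbolic groups \cite{sel09}, and for groups that are hyperbolic relative to equationally noetherian subgroups \cite{gh19}. The latter include finite free products of finitely generated equationally noetherian groups.

We call a group \emph{admissible} if it is equationally noetherian and of type \(\FP\). For torsion-free hyperbolic groups, part (i) of the next lemma is due to Sela \cite{sel99}, and part (ii) is known for automorphisms \cite[Cor.~10.3]{ll08}.

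\begin{lemma}\label{lem:noeth}
Let \(G\) be admissible and let \(\alpha\in\End(G)\).
\begin{enumerate}[label=(\roman*)]
\item The sequence of kernels \(\ker\alpha^n\) stabilises.
\item There is a \(K\in\NN\) such that \(\alpha^K\) fixes every \(\alpha\)-periodic element.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluation on \(s\) generators embeds \(\End(G)\) in the noetherian space \(G^s\). The closed sets \(\{\psi\mid\psi(\ker\alpha^n)=1\}\) decrease, so they stabilise, which gives (i). The subspace \(\{\alpha^n\mid n\geq0\}\) has a finite number \(c\) of connected components. If \(u\) has exact period \(m\), then the conditions \(\psi(u)=\alpha^i(u)\), for \(0\leq i<m\), partition this subspace into \(m\) non-empty closed sets. Hence \(m\leq c\), and we can take \(K=c!\).
\end{proof}

\begin{lemma}\label{lem:roots}
Let \(G\) be admissible and let \(\gamma\) be a lift. There is a \(K\in\NN\) such that, for every lift \(\delta\) of the same level and every \(k\in\NN\),
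\[ \delta^k=\gamma^k\iff\delta^{\gcd(k,K)}=\gamma^{\gcd(k,K)}. \]
\end{lemma}
\begin{proof}
Take \(K\) from Lemma~\ref{lem:noeth}(ii) for \(\alpha:=\varphi_\gamma\). Write \(\delta=u\gamma\), so that \(\delta^j=u_j\gamma^j\) with \(u_j:=u\alpha(u)\cdots\alpha^{j-1}(u)\). Suppose that \(u_k=1\). Then \(u_{j+k}=u_j\alpha^j(u_k)=u_j\) for all \(j\geq0\). In particular, \(\alpha^k(u)=u_{k+1}=u\), and therefore \(\alpha^K(u)=u\). It follows that \((u_K)^k=u_{Kk}=1\), so \(u_K=1\) as \(G\) is torsion-free. The sequence \((u_j)\) thus has periods \(k\) and \(K\), and so \(u_{\gcd(k,K)}=u_0=1\). The converse is clear.
\end{proof}

The next result lets us replace a group by a subgroup that eventually contains its image.

\begin{proposition}\label{prop:shift}
Let \(G\) be admissible, let \(\varphi\in\End(G)\), and let \(W\leq G\) be of type \(\FP\), with \(\varphi(W)\leq W\) and \(\varphi^m(G)\leq W\) for some \(m\). At every level, the inclusion \(i\colon W\to G\) induces an index-preserving bijection between the classes of \(\varphi|_W\) and those of \(\varphi\).
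\end{proposition}
\begin{proof}
The homomorphisms \(i\) and \(\varphi^m\colon G\to W\) induce maps of classes whose composites are powers of the permutation \(\varphi\). Hence \(i\) induces a bijection. Put \(\Delta_n:=\RT_n(\varphi)-i_*\RT_n(\varphi|_W)\). For \(n\geq m\), applying (T3) to \(i\) and \(\varphi^n\colon G\to W\) gives \(\Delta_n=0\).

Now let \(n\) be arbitrary. By Lemma~\ref{lem:dold}, \(\pi_p(\overline{\Delta}_n)\equiv0\pmod p\) for all primes \(p\geq m\). By Lemma~\ref{lem:roots}, \(\pi_p\) is injective on the finite support of \(\overline{\Delta}_n\) when \(p\) is large. Thus \(\overline{\Delta}_n\) is divisible by all large primes and must vanish. Since \(\Delta_n\) is \(\varphi\)-invariant, it vanishes too.
\end{proof}

\subsection{Regular endomorphisms}

An integer sequence \((e_n)_{n\in\NN}\) is \emph{gcd-periodic} if, for some \(K\), the value \(e_n\) depends only on \(\gcd(n,K)\). A sequence is \emph{of trace type} if it has the form
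\[ \tr A^n-\tr B^n+e_n, \]
with \(A,B\) square integer matrices and \((e_n)\) gcd-periodic. Sequences of trace type form an additive group. If \((a_n)\) is of trace type and \(l\in\NN\), then so is the sequence that equals \(la_{n/l}\) for \(l\mid n\) and \(0\) otherwise, as one sees using block cyclic matrices.

An integer sequence \((a_n)\) whose zeta function \(\exp\sum a_nz^n/n\) is rational has the form \(\tr A^n-\tr B^n\). Indeed, \(a_n=\sum c_i\lambda_i^n\) with \(c_i\in\ZZ\), the \(\lambda_i\) are algebraic integers by Fatou's lemma, and Galois conjugates have equal coefficients.

The following properties are designed to survive an induction.

\begin{definition}
An endomorphism \(\varphi\) of a group \(G\) of type \(\FP\) is \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item the sequence \(n\mapsto N(\varphi^n)\) is of trace type, and
\item for every lift \(\gamma\), the sequence \(k\mapsto\ind(\gamma^k)\) is gcd-periodic.
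\end{enumerate}
It is \emph{sparse} if, for every non-trivial \(c\in G\), the essential lifts that commute with \(c\) lie in finitely many rays.
\end{definition}

\begin{proposition}\label{prop:poly}
Every endomorphism of a torsion-free virtually polycyclic group \(G\) is regular and sparse.
\end{proposition}
\begin{proof}
The group \(G\) is the fundamental group of a compact infra-solvmanifold \cite{bau04}. Every self-map of such a manifold has a rational Nielsen zeta function \cite[Cor.~6.7]{ter26}, which gives (R1).

By \cite[Sec.~2.1]{ter26}, \(G\) has a fully invariant subgroup \(H\) of finite index with a finite series of fully invariant subgroups whose factors are free abelian. Let \(A_i(\gamma)\) be the matrices induced by \(\varphi_\gamma\) on these factors. We claim that
\begin{equation}\label{eq:sign}
\ind(\gamma)=\prod_i\sgn\det(I-A_i(\gamma)).
\end{equation}
For a torus this is classical: the map can either be made fixed point free, or each class is a single point with this index and \(\Fix(\varphi_\gamma)=1\). By the product formula for fibre maps \cite[Ch.~IV]{jia83} and induction along the series, the right-hand side of \eqref{eq:sign} is the index of the class of \(\gamma\) in the finite cover with group \(H\). This class covers the class of \(\gamma\) in the original manifold with degree \([\Fix(\varphi_\gamma):\Fix(\varphi_\gamma)\cap H]\), and the index is multiplied by that degree. If one of the determinants vanishes, both indices are therefore zero. Otherwise \(\Fix(\varphi_\gamma)\cap H=1\), so \(\Fix(\varphi_\gamma)\) is finite and hence trivial. This proves \eqref{eq:sign}. It also shows that an essential lift commutes with no non-trivial element, so \(\varphi\) is sparse.

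Finally, \(A_i(\gamma^k)=A_i(\gamma)^k\). The number \(\det(I-A^k)\) vanishes precisely when an eigenvalue of \(A\) is a \(k\)-th root of unity, and otherwise its sign depends only on the parity of \(k\). This gives (R2).
\end{proof}

\section{A counting formula for Nielsen numbers}\label{sec:count}

Throughout this section, \(G\) is admissible and \(\varphi\in\End(G)\). We first state conditions under which a count of local contributions determines \(N(\varphi^n)\) up to a gcd-periodic error. We then obtain such contributions from actions on trees.

\subsection{Flag systems}

Let \(C\) be a \(G\)-set. Consider a set of pairs \((\gamma,\sigma)\in\Sigma(\varphi)\times C\), called \emph{flags}, that is closed under conjugation \((\gamma,\sigma)\mapsto(g\gamma g^{-1},g\sigma)\) and under powers \((\gamma,\sigma)\mapsto(\gamma^k,\sigma)\). We say that \((\gamma,\sigma)\) \emph{lies over} \(\gamma\), and define its level and its ray as for lifts. It is \emph{solitary} if it is the only flag over \(\gamma\) and, in addition, \((\delta,\sigma)\) is a flag whenever \(\gamma\) is a power of \(\delta\).

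\begin{definition}
A set of flags with a conjugation invariant integer weight \(w\) is a \emph{flag system} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item The number \(a_n\) of conjugacy classes of flags of level \(n\) and non-zero weight is finite, and \((a_n)\) is of trace type.
\item \(\ind(\gamma)\) is the sum of the weights of the classes of flags over \([\gamma]\).
\item For every flag, \(k\mapsto w(\gamma^k,\sigma)\) is gcd-periodic.
\item There is a finite set \(S\) of flags such that every flag of non-zero weight is solitary or lies in the ray of an element of \(S\).
\end{enumerate}
The flags in these finitely many rays are called \emph{singular}.
\end{definition}

\begin{proposition}\label{prop:flags}
If \(\varphi\) has a flag system, then \(\varphi\) is regular.
\end{proposition}
\begin{proof}
Every singular flag of level \(n\) is conjugate to the power, at level \(n\), of an element of \(S\) whose level divides \(n\).

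\step{1} We claim that there is a \(K\) such that the following data depend only on \(\gcd(n,K)\): which elements of \(S\) have a power of level \(n\), the weights of these powers, which of them are conjugate, and which of them lie over conjugate lifts.

The first is clear and the second follows from (F3). For the other two, let \(\gamma,\gamma'\) be lifts of levels \(l,l'\), let \(m:=\operatorname{lcm}(l,l')\), and let \(m\mid n\). For \(g\in G\), the equation
\[ \gamma^{n/l}=g(\gamma')^{n/l'}g^{-1} \]
says that \(\gamma^{m/l}\) and \(g(\gamma')^{m/l'}g^{-1}\) have the same \((n/m)\)-th power. By Lemma~\ref{lem:roots}, its validity depends only on \(\gcd(n/m,K')\), where \(K'\) does not depend on \(g\). Conjugacy of lifts asks for some such \(g\), and conjugacy of flags asks for one that also matches the second coordinates. The claim follows.

\step{2} Let \(s_n\) be the number of classes of singular flags of level \(n\) and non-zero weight. Let \(s'_n\) be the number of classes in \(\R_n\) over which the singular flags have non-zero total weight. Both sequences are gcd-periodic by Step~1. A non-singular flag of non-zero weight is solitary, so by (F2) it determines an essential class over which there is no other class of flags. Hence
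\[ N(\varphi^n)=a_n-s_n+s'_n, \]
which proves (R1).

\step{3} Fix a lift \(\gamma\). If there is a non-singular flag of non-zero weight over some power of \(\gamma\), say \((\gamma^k,\sigma)\), then \((\gamma,\sigma)\) is a flag, and we add it to \(S\). After this, every solitary flag over a power \(\gamma^j\) must be \((\gamma^j,\sigma)\). In either case, all flags of non-zero weight over powers of \(\gamma\) are now singular. Step~1, with \(\gamma\) included among the lifts being compared, shows that their total weight over \([\gamma^k]\) is gcd-periodic in \(k\). This is (R2).
\end{proof}

We will repeatedly use the following observation. Suppose that \(G\) and \(\Sigma(\varphi)\) act compatibly on a set, and that some lift fixes the element \(\sigma\). Then the orbit \(G\sigma\) is periodic under \(t\), with least period \(l\), say. If \(\delta\) is a lift of level \(l\) fixing \(\sigma\), then
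\begin{equation}\label{eq:stab}
\{\gamma\mid\gamma\sigma=\sigma\}=\{h\delta^k\mid h\in G_\sigma,\ k\in\NN\}\cong\Sigma(\varphi_\delta|_{G_\sigma}).
\end{equation}
In particular, if \(G_\sigma=1\), then the lifts fixing \(\sigma\) are the powers of a single lift.

\begin{corollary}\label{cor:finite}
If \(G\) is hyperbolic and non-cyclic, and \(\varphi\) is an automorphism of finite order in \(\Out(G)\), then \(\varphi\) is regular and sparse.
\end{corollary}
\begin{proof}
As \(G\) has trivial centre, it has finite index in \(\bar G:=\langle\operatorname{Inn}(G),\varphi\rangle\leq\Aut(G)\), which is therefore hyperbolic. Let \(Y\) be the barycentric subdivision of a contractible Rips complex of \(\bar G\). Lifts act on \(Y\) through \(\gamma\mapsto\varphi_\gamma\), and \(G\) acts freely and cocompactly. Take as flags the pairs \((\gamma,\sigma)\) with \(\sigma\) a simplex fixed by \(\gamma\), with weight \((-1)^{\dim\sigma}\). Computing the trace on the chain complex of \(Y\) gives (F2), and (F3) is trivial. The number \(a_n\) counts the fixed points of the \(n\)-th power of a permutation of the simplices of \(Y/G\), which gives (F1). By \eqref{eq:stab}, all flags lie in finitely many rays. This gives both (F4) and sparseness.
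\end{proof}

\subsection{Actions on trees}

Let \(G\) act on a tree \(T\) with stabilisers of type \(\FP\). Let \(f\colon T\to T\) send vertices to vertices and edges to edge paths, and suppose that \(f(gx)=\varphi(g)f(x)\). The lift \(gt^n\) then acts as \(gf^n\). The \emph{transition matrix} \(M\) has as its \((i,j)\)-entry the number of times that the image of an edge in the \(j\)-th orbit crosses the \(i\)-th orbit.

If \(\gamma\) fixes a vertex or edge \(\sigma\), we call \(\varphi_\gamma|_{G_\sigma}\) a \emph{local endomorphism}, and write \(\ind_\sigma(\gamma)\) for the index of \(\gamma\) as an element of the semigroup \eqref{eq:stab}. We consider two kinds of maps:
\begin{enumerate}[label=(\Roman*)]
\item \(f\) is a simplicial embedding and no lift reverses an edge;
\item edge stabilisers are trivial and each \(f^n\) is injective or constant on each edge.
\end{enumerate}
The flags are the pairs \((\gamma,\sigma)\), with \(\sigma\) a vertex or an edge, such that \(\sigma\subseteq\gamma\sigma\). A vertex flag has weight \(\ind_\sigma(\gamma)\). An edge flag has weight \(-\ind_\sigma(\gamma)\) in case (I). In case (II), it has weight \(-1\) if \(\gamma\) preserves the orientation of \(\sigma\), and \(1\) otherwise.

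\begin{lemma}\label{lem:tree}
If all local endomorphisms are regular, then these flags satisfy \textup{(F1)}, \textup{(F2)} and \textup{(F3)}.
\end{lemma}
\begin{proof}
Condition (F2) follows by applying (T1) and (T2) to the exact sequence \(0\to C_1(T)\to C_0(T)\to\ZZ\to0\). Condition (F3) follows from (R2) for the local endomorphisms, and it is clear for edges in case (II).

For (F1), consider a cycle of length \(l\) of the map induced by \(f\) on the orbits of vertices. Let \(v\) represent an orbit in this cycle, let \(\delta=gt^l\) fix \(v\), and put \(\theta:=\varphi_\delta|_{G_v}\). By \eqref{eq:stab}, the orbit of \(v\) contributes \(N(\theta^{n/l})\) to \(a_n\) if \(l\mid n\), and nothing otherwise. The homomorphisms \(\varphi\colon G_v\to G_{f(v)}\) and \(\iota_g\varphi^{l-1}\colon G_{f(v)}\to G_v\) compose to \(\theta\) in one order, and to a local endomorphism of level \(l\) at \(f(v)\) in the other. By (T3), all \(l\) orbits in the cycle therefore contribute equally. Their total contribution is of trace type. Edges are treated in the same way in case (I), and they contribute \(\tr M^n\) in case (II).
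\end{proof}

\begin{proposition}\label{prop:isometric}
Suppose that \(f\) is a simplicial embedding, that the local endomorphisms at vertices are regular, and that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item the edge stabilisers are trivial;
\item the edge stabilisers are infinite cyclic, \(\varphi\) and \(f\) are bijective, and the local endomorphisms at vertices are sparse.
\end{enumerate}
Then, after subdividing every edge at its midpoint, the flags form a flag system. In particular, \(\varphi\) is regular.
\end{proposition}
\begin{proof}
After subdivision we are in case (I). The local endomorphisms at edges and at the new vertices are regular and sparse by Proposition~\ref{prop:poly}, so only (F4) needs proof. If \(\gamma\) fixes a vertex \(v\) but no edge at \(v\), then \(v\) is its only fixed point. Any root of \(\gamma\) commutes with \(\gamma\) and hence fixes \(v\), so \((\gamma,v)\) is solitary.

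It remains to consider flags \((\gamma,\sigma)\) where \(\gamma\) fixes an edge \(e\), and \(\sigma\) is \(e\) or one of its endpoints. There are finitely many orbits of pairs \((e,\sigma)\), so we may fix one. Let \(\delta\) be a lift of least level fixing \(e\). In case (a), \(\gamma\) is a power of \(\delta\). In case (b), write \(G_e=\langle c\rangle\) and \(\gamma=c^i\delta^k\). If \(\varphi_\gamma(c)=c^{-1}\), then \(\delta\) inverts \(c\) and \(k\) is odd, so \(\gamma\) is conjugate under \(G_e\) to \(\delta^k\) or to \((c\delta)^k\). Otherwise \(\gamma\) commutes with \(c\), and the flags of this kind with non-zero weight lie in finitely many rays by sparseness at \(\sigma\).
\end{proof}

\section{Injective endomorphisms of free products}\label{sec:free}

The goal of this section is to reduce injective endomorphisms to the one-ended case.

\begin{proposition}\label{prop:free}
Let \(G\) be admissible and let \(\varphi\in\End(G)\) be injective. Suppose that \(\varphi_\gamma|_L\) is regular for every Grushko factor \(L\) and every lift \(\gamma\) with \(\varphi_\gamma(L)\leq L\). Then \(\varphi\) is regular. If \(G\) is free, then \(\varphi\) is also sparse.
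\end{proposition}

The proof follows two lemmas, which adapt the train track theory of Bestvina and Handel \cite{bh92}. That theory was extended to injective endomorphisms of free groups in \cite{dv96} and to automorphisms of free products in \cite{ct94}, and it was applied to fixed point indices on graphs in \cite{jwz11}. We need both extensions at once, on trees that are not locally finite, so we give full proofs. In the next two subsections, \(G\) is a non-trivial free product and \(\varphi\) is injective.

\subsection{Train tracks}

A \emph{representative} of \(\varphi\) is a map \(f\colon T\to T\) as in the previous section, where \(T\) has trivial edge stabilisers and no point fixed by all of \(G\). Edges may be sent to trivial or non-reduced paths. Representatives exist: \(\varphi\) maps each Grushko factor into a Grushko factor, so we can use the tree of a Grushko decomposition. Let \(\rho(f)\) be the spectral radius of the transition matrix.

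\begin{lemma}\label{lem:traintrack}
There is a representative \(f\colon T\to T\) of one of the following types:
\begin{enumerate}[label=(\roman*)]
\item \(f\) is constant;
\item \(f\) is a simplicial embedding;
\item there are an invariant metric on \(T\) and a \(\lambda>1\) such that every \(f^n\) maps every edge injectively, multiplying lengths by \(\lambda^n\).
\end{enumerate}
\end{lemma}
\begin{proof}
We minimise \(\rho\), and show that a minimiser has the required form.

\step{1} We first prove that the minimum exists. Replacing \(T\) by its minimal invariant subtree, and composing \(f\) with the retraction onto it, replaces \(M\) by a principal submatrix. This does not increase \(\rho\).

Next, suppose that \(T\) has a vertex with trivial stabiliser and exactly two edges \(e_1,e_2\). These lie in different orbits, as \(G\not\cong\ZZ\). For \(\mu>\rho(f)\), choose a positive vector \(x\) with \(Mx\leq\mu x\), and suppose that \(x_1\leq x_2\). Let \(q\colon T\to T'\) collapse the orbit of \(e_2\), and let \(s\colon T'\to T\) stretch the edge \(q(e_1)\) over \(e_1\cup e_2\). The matrix \(M'\) of the representative \(qfs\) satisfies \(M'x'\leq\mu x'\), where \(x'\) is \(x\) with \(x_2\) omitted. Letting \(\mu\) decrease to \(\rho(f)\), we see that one of the two edges can be collapsed without increasing \(\rho\).

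To compute the infimum of \(\rho\), we may thus restrict to minimal trees without such vertices. By an Euler characteristic count, these have at most \(3\operatorname{rank}(G)\) orbits of edges. Non-negative integer matrices of bounded size have only finitely many spectral radii below any given bound. Hence the infimum \(\lambda\) is attained.

\step{2} Among the representatives with \(\rho(f)=\lambda\), choose one with the fewest orbits of edges, and tighten the image of each edge. The tree \(T\) is minimal. If the edges in a non-empty proper set of orbits formed an \(f\)-invariant forest together with the vertices, then collapsing them would give a representative with fewer orbits of edges and no larger \(\rho\). So either \(M=(0)\), which is case (i), or \(M\) is irreducible and \(\lambda\geq1\).

If \(\lambda=1\), then \(M\) is a permutation matrix. Two edges with the same image are then of the form \(e\) and \(ge\), where \(\varphi(g)\) stabilises \(f(e)\). This forces \(g=1\), and we are in case (ii).

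\step{3} Let \(\lambda>1\). Use a Perron--Frobenius eigenvector to assign lengths to the edges, so that \(f\) stretches each edge uniformly by \(\lambda\). Suppose that some iterate of \(f\) is not injective on some edge. It then identifies the two directions at an interior point \(x\) of that edge. Replacing \(x\) by a suitable iterate, we may assume that \(f(x)\) is a vertex. The two directions at \(x\) are then mapped to directions at \(f(x)\) that are identified by \(f^k\), for some \(k\geq1\). We will construct a representative with smaller \(\rho\).

Let \(T_j\) be the subdivision of \(T\) at the \(f^j\)-preimages of its vertices. Then \(f\) maps each edge of \(T_{j+1}\) onto an edge of \(T_j\). Choose \(m\) so large that the closed stars in \(T_m\) of the vertices of \(T\) are pairwise disjoint and avoid \(x\). For \(1\leq j\leq k\), fold two edges of \(T_{m+j}\) together whenever they issue from the same vertex of \(T\) and have the same image under \(f^j\). These identifications are \(G\)-invariant and take place inside the disjoint stars. They therefore turn \(T_{m+k}\) into a tree \(T'\) on which \(G\) has no global fixed point. Identified points have the same image under \(f^k\). So if \(g\) stabilises an edge of \(T'\), then \(\varphi^k(g)\) stabilises an arc of \(T\), and \(g=1\).

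The map \(f\) sends a pair folded at stage \(j\) to a pair folded at stage \(j-1\), or to a single edge if \(j=1\). Hence it induces a representative \(f'\) on \(T'\). Its matrix \(M'\) is irreducible, because every edge of \(T_{m+k}\) is eventually mapped over a whole edge of \(T\). The edge lengths form a positive eigenvector, so \(\rho(f')=\lambda\).

In \(T'\), the point \(x\) is a vertex with trivial stabiliser and exactly two edges, and the images of these edges begin with the same edge. Move \(f'(x)\) equivariantly to the other end of that common edge, shortening both image paths. The new matrix is entrywise at most \(M'\) and differs from it. By the Perron--Frobenius theorem its spectral radius is less than \(\lambda\), a contradiction.
\end{proof}

\subsection{Nielsen paths}

Let \(f\) be of type (iii). A pair of directions at a point is an \emph{illegal turn} if some iterate of \(f\) identifies them. A segment without illegal turns is \emph{legal}. Illegal turns only occur at vertices, and a lift of level \(n\) maps a legal segment onto a legal segment, multiplying lengths by \(\lambda^n\). In particular, a lift has finitely many fixed points on any segment.

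We call an ordered pair \((x,y)\) of distinct points a \emph{Nielsen pair} if \(\Fix(\gamma)\cap[x,y]=\{x,y\}\) for some lift \(\gamma\). The next lemma is the counterpart of the finiteness of indivisible periodic Nielsen paths \cite{bh92,bfh00}; see also \cite{lus20}.

\begin{lemma}\label{lem:nielsenpairs}
There are finitely many \(G\)-orbits of Nielsen pairs.
\end{lemma}
\begin{proof}
Let \((x,y)\) be a Nielsen pair for a lift \(\gamma\) of level \(n\).

\step{1} We determine the shape of \([x,y]\). Let \(\sigma_0,\ldots,\sigma_k\) be its maximal legal subsegments. Tightening the path \(\gamma[x,y]\) writes \([x,y]\) as a concatenation of subsegments of \(\gamma\sigma_0,\ldots,\gamma\sigma_k\), in this order. As there are \(k\) illegal turns, these subsegments are precisely \(\sigma_0,\ldots,\sigma_k\). Thus \(\sigma_i\subseteq\gamma\sigma_i\), and each \(\sigma_i\) contains a fixed point of \(\gamma\). This rules out \(k\geq2\), and \(k=0\) is impossible since \(\lambda>1\).

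So there is a single illegal turn, at a vertex \(z\). Let \(\alpha\) and \(\beta\) be the segments from \(z\) to \(x\) and to \(y\), parametrised by length. With \(\tau:=[\gamma z,z]\), we have \(\gamma\alpha=\tau\alpha\) and \(\gamma\beta=\tau\beta\). Hence \(\alpha\) and \(\beta\) have the same length \(s=|\tau|/(\lambda^n-1)\). Iterating \(\gamma\) shows that
\begin{equation}\label{eq:zip}
\text{for \(u\in[0,s]\), some iterate of \(f\) identifies \(\alpha(u)\) and \(\beta(u)\) if and only if \(u<s\).}
\end{equation}

\step{2} We bound \(s\). Consider two legal segments that leave a common point in different directions and have the same image under \(f\). The common point is a vertex, and the subdivision \(T_1\) cuts the segments into pairs of oriented edges \((e_i,e'_i)\) with \(f(e_i)=f(e'_i)\), followed by at most one incomplete pair. Suppose that \(e_j=ge_i\) and \(e'_j=g'e'_i\). Then \(\varphi(g)f(e_i)=\varphi(g')f(e_i)\), so \(g=g'\). Comparing the distances between the initial points of the two pairs gives \(i=j\). The number of pairs is therefore at most the square of the number of orbits of oriented edges of \(T_1\), and the common image has length at most some constant \(C\).

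Let \(o_j\) be the length of the common initial part of \(f^j\alpha\) and \(f^j\beta\). Applying the above to the remainders of these segments gives \(o_{j+1}\leq\lambda o_j+C\). Thus \(|\tau|=o_n\leq C(\lambda^n-1)/(\lambda-1)\), and \(s\leq C/(\lambda-1)\).

\step{3} By Step~2, there are only finitely many possibilities for the two sequences of orbits of oriented edges that are met by \(\alpha\) and \(\beta\). We show that these sequences determine the orbit of \((x,y)\). Let \(\alpha',\beta'\), of length \(s'\geq s\), come from another Nielsen pair with the same sequences. For all but finitely many \(u<s\), there are unique \(g(u),h(u)\in G\) with
\[ \alpha'(u)=g(u)\alpha(u),\qquad\beta'(u)=h(u)\beta(u), \]
and these are locally constant in \(u\). For all but countably many \(u\), no iterate of \(\alpha(u)\) is a vertex. For such \(u\) and large \(j\), \eqref{eq:zip} gives
\[ \varphi^j(g(u))f^j\alpha(u)=\varphi^j(h(u))f^j\alpha(u), \]
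so \(g(u)=h(u)\). Hence \(g=h\) wherever both are defined. At an exceptional parameter \(u>0\), the values of \(g\) on the two sides of \(u\) act in the same way on the distinct points \(\alpha(u)\) and \(\beta(u)\), so they are equal. Thus \(g\) is constant, and \((\alpha',\beta')=g(\alpha,\beta)\) on \([0,s]\). Finally, \(s=s'\) by \eqref{eq:zip}.
\end{proof}

\subsection{Proof of the reduction}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
We use induction on the rank of \(G\). If \(G\) is trivial or cyclic, we apply Proposition~\ref{prop:poly}. If \(G\) is one-ended, the conclusion is part of the hypothesis. Otherwise, take \(f\colon T\to T\) as in Lemma~\ref{lem:traintrack}. The vertex stabilisers are proper free factors of \(G\), so they are admissible and have smaller rank. The local endomorphisms inherit the hypothesis. They are therefore regular, and sparse if \(G\) is free.

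We claim that the flags of \(T\) form a flag system. For type (ii), this is Proposition~\ref{prop:isometric}(a), after subdividing. For the other types, Lemma~\ref{lem:tree} leaves only (F4). For type (i), every lift has a single fixed point and all flags are solitary.

Let \(f\) be of type (iii). For each flag \((\gamma,\sigma)\), the closed cell \(\sigma\) contains exactly one fixed point \(x\) of \(\gamma\). Conversely, every fixed point of \(\gamma\) is a vertex or an interior point of an edge, and so yields a flag. There are three cases.
\begin{itemize}
\item The point \(x\) is a vertex and \(\gamma\) fixes a direction at \(x\). This holds in particular when \(\sigma\) is an edge with endpoint \(x\). Then \(\sigma\) is the vertex or the edge belonging to a fixed direction. Directions at vertices have trivial stabilisers and form finitely many orbits. By \eqref{eq:stab}, these flags lie in finitely many rays.
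\item The first case does not hold, and \(\gamma\) has a second fixed point. Then \(\sigma\) is the smallest cell containing \(x\), and \(\gamma\) fixes a Nielsen pair \((x,y)\). Such pairs have trivial stabilisers and form finitely many orbits by Lemma~\ref{lem:nielsenpairs}. Again by \eqref{eq:stab}, these flags lie in finitely many rays.
\item Neither case holds. Then \((\gamma,\sigma)\) is the only flag over \(\gamma\). Every root of \(\gamma\) fixes the unique fixed point \(x\), so the flag is solitary.
\end{itemize}
This proves the claim, and \(\varphi\) is regular by Proposition~\ref{prop:flags}.

Now let \(G\) be free, and let \(\gamma\) be an essential lift that commutes with \(c\neq1\). There is a flag \((\gamma,\sigma)\) of non-zero weight. The singular flags account for finitely many rays. If \((\gamma,\sigma)\) is solitary, then \(c\sigma=\sigma\), since \((\gamma,c\sigma)\) is also a flag. So \(\sigma\) is the unique vertex fixed by \(c\), and \(\ind_\sigma(\gamma)\neq0\). By sparseness at \(\sigma\), these lifts also lie in finitely many rays.
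\end{proof}

\section{One-ended subgroups of hyperbolic groups}\label{sec:oneended}

In this section, \(G\) is a torsion-free hyperbolic group. We rely on the following results about its finitely generated one-ended subgroups \(L\).

\begin{enumerate}[label=(H\arabic*)]
\item \(G\) has only finitely many conjugacy classes of subgroups isomorphic to \(L\) \cite[Thm.~7.1]{rs94}.
\item If \(L\) does not split over \(\ZZ\), then there are only finitely many monomorphisms \(L\to G\) up to conjugation in \(G\) \cite{rs94}; see also \cite{gw10}.
\item \(L\) acts on a canonical JSJ tree with infinite cyclic edge stabilisers, and the action extends to \(\Aut(L)\). This tree is a point only if \(L\) is a closed surface group or does not split over \(\ZZ\) \cite[Thm.~9.5]{gl17}.
\item If \(L\) is hyperbolic and not a closed surface group, then the vertex stabilisers \(L_v\) of this tree are hyperbolic. Each is cyclic, free of surface type, or rigid. In the rigid case, the automorphisms of \(L\) that fix \(v\) induce a finite subgroup of \(\Out(L_v)\) \cite{bow98,lev05,gl15}.
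\end{enumerate}

\subsection{Finding retracts}

One-ended torsion-free hyperbolic groups are co-Hopfian \cite{sel97}, but their finitely generated one-ended subgroups need not be. The next result recovers the conclusion for endomorphisms that extend to the ambient group. The idea of normalising an endomorphism so that it fixes something goes back to Sela's proof. Groves \cite{gro12} used a related argument for endomorphisms with a fixed element.

\begin{proposition}\label{prop:retract}
Let \(L\leq G\) be finitely generated and one-ended, and let \(\theta\colon G\to L\) be a homomorphism that is injective on \(L\). Then \(\theta(L)=L\). Consequently, \(L\) is a retract of \(G\) and is hyperbolic.
\end{proposition}
\begin{proof}
Closed surface groups of negative Euler characteristic are co-Hopfian, so we may assume that \(L\) is not one of them. We view \(\theta\) as an endomorphism of \(G\).

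\step{1} We find a periodic conjugacy class. By (H1), there are \(a,d\in\NN\) and \(g\in G\) with \(\theta^{a+d}(L)=g\theta^a(L)g^{-1}\). Then \(\alpha:=\iota_g^{-1}\theta^d\) restricts to an automorphism of \(L':=\theta^a(L)\cong L\). If \(L'\) does not split over \(\ZZ\), then by (H2) two distinct powers of \(\alpha\) are conjugate as maps \(L'\to G\). Otherwise, by (H3), \(\alpha\) permutes a non-empty finite set of conjugacy classes of infinite cyclic subgroups. In both cases there are \(1\neq c_0\in L'\) and \(j\in\NN\) such that \(\alpha^j(c_0)\) is conjugate to \(c_0\) in \(G\).

Since \(\alpha^j\) and \(\theta^{dj}\) differ by an inner automorphism of \(G\), we have \(\theta^{dj}(c_0)=hc_0h^{-1}\) for some \(h\in G\). Applying \(\theta\) moves the conjugator into \(L\). Thus \(\psi:=\iota_{\theta(h)}^{-1}\theta^{dj}|_L\) is an injective endomorphism of \(L\) that fixes \(c:=\theta(c_0)\neq1\). It suffices to show that \(\psi\) is surjective.

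\step{2} Let \(Q\) be the fundamental group of a closed orientable surface of genus two, and let \(q\) generate a maximal cyclic subgroup of \(Q\). The amalgam \(G':=G*_{c=q}Q\) is torsion-free, and it is hyperbolic by the combination theorem \cite{bf92}. Its subgroups
\[ L_k:=\langle\psi^k(L),Q\rangle=\psi^k(L)*_{c=q}Q \]
are all isomorphic to \(L*_{c=q}Q\). This group is one-ended, being an amalgam of one-ended groups over an infinite subgroup. By (H1) for \(G'\), there are \(k<l\) and \(u\in G'\) with \(uL_ku^{-1}=L_l\).

Let \(e\) be the edge of the Bass--Serre tree of \(G'\) that joins the vertices stabilised by \(G\) and \(Q\). The minimal subtrees of \(L_k\) and \(L_l\) are \(L_ke\) and \(L_le\), and \(u\) maps the first to the second. Hence \(u\in L_l\langle c\rangle=L_l\), so \(L_k=L_l\). Intersecting with \(G\) gives \(\psi^k(L)=\psi^l(L)\). As \(\psi\) is injective, it is surjective.

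Finally, \((\theta|_L)^{-1}\theta\) retracts \(G\) onto \(L\). A retract is undistorted, so \(L\) is hyperbolic.
\end{proof}

\subsection{Automorphisms}

\begin{proposition}\label{prop:auto}
Every automorphism \(\varphi\) of a one-ended torsion-free hyperbolic group \(L\) is regular.
\end{proposition}
\begin{proof}
Suppose first that \(L\) is not a closed surface group, and let the lifts act on the JSJ tree. By (H4), the local endomorphisms at vertices are automorphisms of free groups or have finite outer order. They are regular and sparse by Proposition~\ref{prop:free} and Corollary~\ref{cor:finite}. If the tree is a point we are done, and otherwise we apply Proposition~\ref{prop:isometric}(b).

If \(L\) is a closed surface group, then \(\varphi\) is induced by a homeomorphism \(h\). We may take \(h\) to be periodic, reducible or pseudo-Anosov \cite{flp79,wu87}. The periodic case is covered by Corollary~\ref{cor:finite}. In the reducible case, we may assume that the invariant curves are two-sided, by replacing a one-sided curve with the boundary of a regular neighbourhood. The dual tree has infinite cyclic edge stabilisers and free vertex stabilisers, so Propositions~\ref{prop:free} and~\ref{prop:isometric}(b) apply again.

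Let \(h\) be pseudo-Anosov. Take as flags the pairs \((\gamma,x)\) with \(x\) a fixed point of \(\gamma\) in the universal cover, weighted by the local index. A lift expands one transverse measure and contracts the other, so it has at most one fixed point. All flags are therefore solitary, and (F2) holds by (T4). The index at \(x\) equals \(1\) minus the number of unstable prongs at \(x\) that are mapped to themselves (see \cite{jg93}), which gives (F3). This index can only vanish at one of the finitely many singularities. Hence \(a_n\) differs from \(|\Fix(h^n)|\) by a gcd-periodic sequence. The latter sequence has a rational zeta function, because \(h\) is a finitely presented dynamical system \cite{fri87}. This gives (F1), and Proposition~\ref{prop:flags} finishes the proof.
\end{proof}

\section{Algebraicity of the Nielsen zeta function}\label{sec:main}

In this section, \(G\) is a free product of finitely many torsion-free groups, each of which is hyperbolic or virtually polycyclic. Such a group is admissible. We fix an arbitrary \(\varphi\in\End(G)\).

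\subsection{Absorbing subgroups}

A finitely generated subgroup \(W\leq G\) is \emph{absorbing} if \(\varphi\) restricts to an injective endomorphism of \(W\) and \(\varphi^m(G)\leq W\) for some \(m\). By Lemma~\ref{lem:noeth}(i), \(\varphi^m(G)\) is absorbing for large \(m\). We have no control over its finiteness properties, so we will need to make a better choice.

\begin{lemma}\label{lem:periodicfactor}
Let \(W\) be absorbing, let \(L\) be a Grushko factor of \(W\), and let \(\gamma\in\Sigma(\varphi|_W)\) satisfy \(\varphi_\gamma(L)\leq L\). Then \(L\) is of type \(\FP\) and \(\varphi_\gamma|_L\) is regular.
\end{lemma}
\begin{proof}
Being one-ended, \(L\) lies in a conjugate \(G_0\) of one of the given free factors of \(G\). If \(G_0\) is virtually polycyclic, we apply Proposition~\ref{prop:poly}. Suppose that \(G_0\) is hyperbolic. Choose \(m\) with \(\varphi_\gamma^m(G)\leq W\), and a retraction \(r\colon W\to L\). The homomorphism \(r\varphi_\gamma^m\colon G_0\to L\) agrees with \(\varphi_\gamma^m\) on \(L\), so it is injective there. By Proposition~\ref{prop:retract}, \(L\) is hyperbolic and \(\varphi_\gamma|_L\) is an automorphism. Now apply Proposition~\ref{prop:auto}.
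\end{proof}

\begin{proposition}\label{prop:absorbing}
There is an absorbing subgroup of type \(\FP\).
\end{proposition}
\begin{proof}
Choose an absorbing subgroup \(W=L_1*\cdots*L_p*F_r\) whose free rank \(r\) is minimal. Each \(\varphi(L_j)\) is one-ended, so there are an index \(s(j)\) and an element \(w_j\in W\) with \(\varphi(L_j)\leq w_jL_{s(j)}w_j^{-1}\). Choose \(k\) such that \(s^k(j)\) is periodic under \(s\) for every \(j\), and let \(V_j\) be the Grushko factor of \(W\) that contains \(\varphi^k(L_j)\). It is conjugate to \(L_{s^k(j)}\), and hence of type \(\FP\) by Lemma~\ref{lem:periodicfactor}. Put
\[ W':=\langle V_1,\ldots,V_p,\varphi^k(F_r)\rangle, \]
so that \(\varphi^k(W)\leq W'\leq W\).

The one-ended group \(\varphi(V_j)\) contains \(\varphi^{k+1}(L_j)\), which lies in the Grushko factor \(\varphi^k(w_j)V_{s(j)}\varphi^k(w_j)^{-1}\) of \(W\). Hence all of \(\varphi(V_j)\) lies in this factor, which is contained in \(W'\). It follows that \(\varphi(W')\leq W'\). So \(W'\) is absorbing, and its free rank \(r'\) is at least \(r\).

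Each \(V_j\) lies in a Grushko factor of \(W'\), which in turn lies in a Grushko factor of \(W\). Thus \(V_j\) is itself a Grushko factor of \(W'\). The quotient of \(W'\) by the normal closure of all the \(V_j\) is the free product of \(F_{r'}\) with the remaining one-ended factors in a Grushko decomposition of \(W'\). This quotient is generated by \(r\leq r'\) elements, so by Grushko's theorem there are no remaining factors. Therefore \(W'\) is a free product of a free group with copies of some of the \(V_j\), and it is of type \(\FP\).
\end{proof}

\subsection{Algebraicity}

\begin{theorem}\label{thm:main}
Let \(X\) be a compact aspherical polyhedron whose fundamental group is a free product of finitely many groups, each hyperbolic or virtually polycyclic. For every self-map \(f\) of \(X\), there are square integer matrices \(A,B\), a number \(K\in\NN\) and integers \(b_d\), for \(d\mid K\), such that
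\begin{equation}\label{eq:main}
N(f^n)=\tr A^n-\tr B^n+\sum_{d\mid\gcd(n,K)}b_d
\end{equation}
for every \(n\in\NN\). Consequently,
\[ N_f(z)=\frac{\det(I-zB)}{\det(I-zA)}\prod_{d\mid K}(1-z^d)^{-b_d/d}. \]
In particular, \(N_f(z)^K\) and \(N_{f^K}(z)\) are rational.
\end{theorem}
\begin{proof}
The group \(G:=\pi_1(X)\) is torsion-free, as \(X\) is compact and aspherical. Let \(\varphi\) be induced by \(f\), and let \(W\) be given by Proposition~\ref{prop:absorbing}. Then \(W\) is admissible, and \(\varphi|_W\) is regular by Lemma~\ref{lem:periodicfactor} and Proposition~\ref{prop:free}. By (T4) and Proposition~\ref{prop:shift},
\[ N(f^n)=N(\varphi^n)=N((\varphi|_W)^n) \]
for every \(n\), so this sequence is of trace type. M\"obius inversion on the divisors of \(K\) writes its gcd-periodic part as in \eqref{eq:main}. The formula for \(N_f(z)\) follows from \(\exp\sum_n\tr(A^n)z^n/n=\det(I-zA)^{-1}\). For \(f^K\), the last term in \eqref{eq:main} is a constant integer, so its zeta function is rational.
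\end{proof}

\begin{corollary}
The Nielsen zeta function of every self-map of a finite connected graph, a compact aspherical surface or a closed negatively curved manifold is a radical of a rational function. The same holds for finite wedge sums of such spaces and compact infra-solvmanifolds.
\end{corollary}
\begin{proof}
These spaces are aspherical, and their fundamental groups are as in Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Let \(f\) and \(K\) be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\roman*)]
\item The numbers \(N(f^n)\) satisfy a linear recurrence, and the asymptotic Nielsen number \(\max\{1,\limsup_nN(f^n)^{1/n}\}\) is an algebraic integer.
\item The Gauss congruence
\[ \sum_{d\mid n}\mu(n/d)N(f^d)\equiv0\pmod n \]
holds for every \(n\) that does not divide \(K\).
\item \(N_f(z)\) is rational if and only if this congruence also holds for all \(n\mid K\).
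\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:main}, the series \(\sum_nN(f^n)z^n\) is rational and its poles are reciprocals of algebraic integers. Its coefficients are non-negative, so its radius of convergence, if finite, is a pole. This proves (i).

Traces of powers of integer matrices satisfy all Gauss congruences. Hence the sum in (ii) is congruent to \(b_n\) if \(n\mid K\), and to \(0\) otherwise. If all congruences hold, then the exponents \(b_d/d\) are integers and \(N_f(z)\) is rational. Conversely, if \(N_f(z)\) is rational, then \(N(f^n)\) is a difference of traces, and all congruences hold.
\end{proof}

Two elementary examples show the limits of the theorem.

\begin{remark}
Radicals are needed. Let \(f\) reflect each circle in a wedge of three circles. For odd \(n\), the map \(f^n=f\) has four fixed points of index \(1\), which are separated by homology modulo \(2\). For even \(n\), it is the identity and \(N(f^n)=1\). Thus \(N_f(z)=(1-z)^{-4}(1-z^2)^{3/2}\).
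\end{remark}

\begin{remark}
Asphericity is needed. Let \(X=S^1\vee S^2\), with \(\pi_1(X)=\langle a\rangle\) and \(\pi_2(X)=\ZZ[a^{\pm1}]\). Let \(f\) be the identity on \(S^1\) and multiply \(\pi_2(X)\) by \(1+a\). The Reidemeister trace of \(f^n\) is \((1+a)^n\), so \(N(f^n)=n+1\). The function \(N_f(z)=e^{z/(1-z)}/(1-z)\) is transcendental.
\end{remark}

\section{Future work}\label{sec:future}

A natural next class consists of the torsion-free groups that are hyperbolic relative to virtually polycyclic subgroups. It contains the groups of Theorem~\ref{thm:main}, as well as limit groups and the fundamental groups of cusped hyperbolic manifolds. These groups are admissible, so the counting formula and the reduction in Section~\ref{sec:free} apply to them. What is missing is a replacement for Section~\ref{sec:oneended}. Proposition~\ref{prop:retract} fails in this setting, since an injective endomorphism can expand a parabolic subgroup.

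A second problem concerns torsion. On torsion-free virtually polycyclic groups, the number \(N(\varphi)\) used here equals the tamed Reidemeister number of \cite{ter26}, by \cite[Prop.~4.5]{ter26}. Tertooy's invariant handles torsion by summing over conjugacy classes of torsion elements, and hyperbolic groups have only finitely many such classes. It would be interesting to know whether his definition extends to all hyperbolic groups, and whether the resulting zeta function is still algebraic.

\end{document}
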